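# Vortex Formation in the Dissipative Gross–Pitaevskii Equation: Validity of the Amplitude Equation and the Number of Surviving Vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vortex nucleation in the rotating, harmonically trapped, dissipative Gross–Pitaevskii equation in two dimensions. Tzou, Kevrekidis, Kolokolnikov and Carretero-González formally reduced a flat model of the condensate edge to a one-dimensional amplitude equation. Under their assumption on the neutral stability curve, we prove that this equation, with a twist caused by the discrete angular modes, governs the full trapped problem. The proof allows any bounded dissipation, including none. We also show that the transverse coefficients vanish exactly, and we correct the band of modulational instability. Finally, with no spectral assumption, we treat the fully nonlinear stage. Generic solutions converge to stable steady states, and every stable state carries the rigid-body number of vortices, up to an error of the order of the circumference of the cloud.

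## 1. Introduction

A rotating Bose–Einstein condensate admits vortices through its surface. The vortex-free state survives well beyond the rotation rate at which it ceases to be the ground state, and gives way only when a surface mode meets the Landau criterion [4, 3]. With a phenomenological damping, the resulting dissipative Gross–Pitaevskii equation (DGPE) reproduces in simulations the whole passage from surface ripples to a vortex lattice [5].

Two largely separate bodies of theory bear on this process. The first is variational and rigorous. It describes the Painlevé layer at the edge of the cloud [6, 7] and the vortices of global energy minimizers [8, 9]. Stable solutions that are not minimizers have been studied mainly for Ginzburg–Landau models [10, 11]. None of this determines where the DGPE flow comes to rest.

The second is dynamical and formal. Anglin [3] and Carretero-González, Kevrekidis and Kolokolnikov [2] computed the instability threshold from the edge layer. Tzou et al. [1] then derived a self-focusing amplitude equation just above threshold, and identified its modulational instability (MI) as the start of vortex formation. To our knowledge this remains the most complete description. It has no error estimate, neglects the curvature of the edge, and discards two coefficients on numerical evidence. For waves of amplitude $\delta$ it requires $\delta^3\gg\varepsilon^{2/3}$ and $\gamma\gg\delta^2$, where $\varepsilon$ is the Thomas–Fermi parameter and $\gamma$ the damping. It also leaves open how many vortices survive.

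Here we work with the trapped equation itself. We prove that the amplitude equation is valid for $\delta=\varepsilon^{2/3}$, with no lower bound on $\gamma$ (Theorem 2). This is the scaling in which the cloud holds finitely many envelope wavelengths. Amplitude equations are usually justified by estimating the error of a high-order ansatz [12]. We instead use the energy and compactness, as was done for long waves in Ref. [13]. We also prove convergence of the threshold (Theorem 1) and count the vortices in the final state (Theorem 3).

Theorems 1 and 3 are unconditional. Theorem 2 assumes that the neutral curve has a single, nondegenerate minimum. That property is the starting point of Ref. [1]. It is known numerically, and we do not prove it.

Section 2 fixes the setting, and Sec. 3 treats the linear threshold. The amplitude equation is justified in Sec. 4 and its MI is examined in Sec. 5. Section 6 concerns the fully nonlinear stage, and Sec. 7 lists what remains open.

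## 2. Mathematical setup

The rescaled DGPE of Ref. [1] is
$$(\gamma-i)W_t=\varepsilon^2\Delta W+(1-r^2)W-|W|^2W-i\widetilde\Omega W_\theta .$$
Put $R=\varepsilon^{-2/3}$, $\Omega=R^2\widetilde\Omega$ and $w(\mathbf x,t)=R^{1/2}W(\mathbf x/R,Rt)$. With no term dropped,
$$(\gamma-i)w_t=-\mathcal Aw-|w|^2w,\qquad \mathcal A=-\Delta+V+i\frac{\Omega}{R}\partial_\theta,\qquad V=\frac{r^2-R^2}{R}.\tag{1}$$
The cloud now has radius $R$, and its edge layer has unit width. We write $x=r-R$ and $\omega=1+|x|$. We assume $\gamma\ge0$ and $0\le\Omega\le\sqrt R$, so that the rotation is at most half the trap frequency.

Integrals use the measures $d\mathbf x/(2\pi R)$ on the plane, $r\,dr/R$ on the half-line and $d\theta/2\pi$ on the circle. We set $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. The radius $R$ is large, and $K,c$ denote positive constants independent of it.

Equation (1) is globally well posed in $\Sigma=\{w\in H^1:rw\in L^2\}$; see Ref. [14] for $\gamma=0$ and Ref. [15] for $\gamma>0$. Its energy satisfies
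$$E(w)=\langle w,\mathcal Aw\rangle+\tfrac12\|w\|_4^4,\qquad \frac{dE}{dt}=-2\gamma\|w_t\|^2 .\tag{2}$$
We call a steady state $w$ *stable* if
$$Q_w(z)=\langle z,(\mathcal A+|w|^2)z\rangle+2\|\operatorname{Re}(\bar wz)\|^2\ge0\quad\text{for all }z\in\Sigma .$$
For $\gamma>0$, all other steady states are exponentially unstable (Sec. 6).

Let $U(r)>0$ be the vortex-free state. Let $u_0$ be the positive decreasing solution of $u_0''=2xu_0+u_0^3$ with $u_0\sim\sqrt{-2x}$ at $-\infty$ and $u_0\to0$ at $+\infty$. Gallo and Pelinovsky [6, Theorem 1 and Sec. 2.1] prove the uniform expansion
$$U=\sum_{j=0}^3R^{-j}\nu_j(-V)+O(R^{-7/2}).$$
Here $\nu_0(-2x)=u_0(x)$, and the other $\nu_j$ are bounded. As $s\to\infty$, $\nu_0(s)=s^{1/2}+O(s^{-5/2})$ and $\nu_j(s)=O(s^{1/2-2j})$. Hence $U(R+x)\to u_0(x)$ locally uniformly, and
$$U^2\le K\omega,\qquad U^2\ge c\,\omega\ \ (x\le1),\qquad |V+U^2|\le K\omega^{-2}\ \ (x\le0).\tag{3}$$

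Define $L_\pm=-\Delta+V+(2\pm1)U^2$. For $z=\phi+i\psi$, put
$$\|z\|_E^2=\langle\phi,L_+\phi\rangle+\langle\psi,L_-\psi\rangle .$$
Since $L_-U=0$, we have $\langle\psi,L_-\psi\rangle=\|U\nabla(\psi/U)\|^2$. To remove the global phase, fix a smooth bump $\chi=\chi(r/R)\ge0$ supported in $r<R/2$, and write
$$w=e^{i\beta}(U+z),\qquad \beta=\arg\int\chi Uw .\tag{4}$$
Then $\int\chi U\psi=0$.

**Lemma 1.** *If $\int\chi U\psi=0$, then*
$$\|\nabla\phi\|+\|\omega^{1/2}\phi\|\le K\|z\|_E,$$
$$\|\nabla z\|+\|\omega^{-1}z\|+R^{-1}\|z\|\le K\log R\,\|z\|_E,\qquad \|z\|_4^2\le KR^{3/2}\log^2\!R\,\|z\|_E^2 .$$

*Proof.* Since $L_-\ge0$, we have $L_+\ge\eta L_-+2U^2$ for $0<\eta<1$. For small $\eta$, Eq. (3) gives $L_+\ge c(-\Delta+\omega)$. This is the first bound.

Let $\vartheta=\psi/U$. On the disc $r<R/2$, $U^2$ is comparable to $R$. By the Poincaré and trace inequalities, the means of $\vartheta^2$ over this disc and over its boundary are at most $K\|z\|_E^2$. Moreover $\int_{R/2}^{R+1}U^{-2}dr\le K\log R$. The Cauchy–Schwarz inequality along rays therefore bounds the angular mean of $\vartheta^2$ by $K\log R\,\|z\|_E^2$ for $R/2\le r\le R+1$. Consequently
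$$\int_{x\le1}\omega^{-2}\psi^2\le K\log^2\!R\,\|z\|_E^2 .$$
By the last estimate in Eq. (3), $\|\nabla\psi\|^2+\int_{x>0}V\psi^2$ obeys the same bound. This proves the second claim. The third follows from Ladyzhenskaya's inequality, which in our measure reads $\|z\|_4^2\le KR^{1/2}\|z\|\,\|\nabla z\|$. ∎

## 3. The linear threshold

Write $Q_U(z)=\langle z,Hz\rangle$. For a pair of complex functions $\Phi=(A,B)$, let
$$\Psi_\ell[\Phi]=2\operatorname{Re}(Ae^{i\ell\theta})+2i\operatorname{Im}(Be^{i\ell\theta}).$$
Every $z$ is the sum of a radial function, on which $Q_U=\|\cdot\|_E^2$, and of terms $\Psi_\ell[\Phi]$ with $\ell\ge1$ and $\Phi$ radial. On these, $H\Psi_\ell[\Phi]=\Psi_\ell[H_R(\ell/R,\Omega)\Phi]$, where
$$H_R(m,\Omega)=\begin{pmatrix}L_++m^2R^2/r^2&-m\Omega\\-m\Omega&L_-+m^2R^2/r^2\end{pmatrix}.$$
We allow real $m\ge1/R$. The layer operator $H_\infty$ acts on $L^2(\mathbb R)^2$. It is obtained by replacing $R/r$ by $1$ and $L_\pm$ by $L^\infty_\pm=-\partial_x^2+2x+(2\pm1)u_0^2$.

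For $R\le\infty$, the neutral curve is $\Omega_R(m)=\sup\{\Omega:H_R(m,\Omega)\ge0\}$. Because $H_R$ is affine in $\Omega$,
$$H_R(m,\Omega)\ge\bigl(1-\Omega/\Omega_R(m)\bigr)H_R(m,0).\tag{5}$$
The state $U$ is stable exactly when $\Omega\le\inf_{\ell\in\mathbb N}\Omega_R(\ell/R)$.

**Theorem 1.** *As $R\to\infty$, $\Omega_R\to\Omega_\infty$ in $C^2_{\rm loc}(0,\infty)$, and the stability threshold of $U$ tends to $\Omega_0=\min\Omega_\infty$. Moreover $\Omega_0\ge3\cdot2^{-1/3}>2.38$.*

The numerical value reported in Ref. [1] is $\Omega_0\approx2.529$.

*Proof.* *Small and large $m$.* Differentiating the equation for $U$ gives $(L_++r^{-2})(-U')=2rU/R$. The operator on the left is positive, so $U'<0$. With $\kappa=-U'/(rU)$,
$$(L_++r^{-2})(-U')=\frac{2}{R\kappa}(-U'),\qquad (L_-+\ell^2r^{-2})(r^\ell U)=2\ell\kappa\,r^\ell U .$$
A Schrödinger operator that annihilates a positive function is nonnegative. Thus, for $\ell=mR\ge1$,
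$$\langle\Phi,H_R(m,0)\Phi\rangle\ge\int\frac{2|A|^2}{R\kappa}+2\ell\kappa|B|^2\ge4\sqrt m\int|AB| .$$
Hence $\Omega_R(m)\ge2m^{-1/2}$. Next, $L_\pm\ge V_+-K$, where $V_+=\max(V,0)$. Treating $r\le2R$ and $r\ge2R$ separately gives
$$m\Omega_R(m)\ge\min(m^2/4,\,m\sqrt R)-K .$$
So $\Omega_R$ exceeds any given number outside a fixed compact interval of $m$, once $R$ is large.

In the layer, put $\kappa_0=-u_0'/u_0$. The positive functions $-u_0'$ and $e^{mx/\sqrt2}u_0$ give in the same way
$$L^\infty_++m^2\ge 2/\kappa_0+m^2,\qquad L^\infty_-+m^2\ge\sqrt2\,m\kappa_0+m^2/2 .$$
Therefore $\Omega_\infty(m)\ge2^{3/4}m^{-1/2}+2^{-1/2}m\ge3\cdot2^{-1/3}$.

*Intermediate $m$.* Let $(m,\Omega)$ range over a compact subset of $(0,\infty)^2$. Since $L_-\ge\eta(V_+-K)$ for small $\eta>0$, and $L_+\ge c\omega$,
$$\langle\Phi,H_R(m,0)\Phi\rangle\ge c\int\omega|A|^2+|B|^2 .\tag{6}$$
It follows that $H_R(m,\Omega)\ge c_1>0$ on pairs supported in $|x|\ge K$, also for $R=\infty$. By Agmon's estimate, normalized eigenfunctions with eigenvalue below $c_1/2$ satisfy $|\Phi|\le Ke^{-c|x|}$. The coefficients converge locally. Rellich's theorem and the min–max principle then show that these eigenvalues converge, with multiplicity, to those of $H_\infty$.

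The off-diagonal entries are negative, so the lowest eigenvalue $\Lambda_R(m,\Omega)$ is simple and has $A,B>0$. Near each point of the limiting neutral curve it is therefore isolated by a uniform gap, and its eigenfunction converges.

The form of $H_R$ is a polynomial in $(m,\Omega)$ with uniformly form-bounded coefficients. By analytic perturbation theory, $\Lambda_R$ and its eigenfunction are holomorphic and uniformly bounded on a fixed complex neighborhood, the latter in the form norm. Vitali's theorem gives $\Lambda_R\to\Lambda_\infty$ with all derivatives. Finally $\partial_\Omega\Lambda_\infty=-2m\int AB<0$, so the implicit function theorem gives $\Omega_R\to\Omega_\infty$ in $C^2_{\rm loc}$. Together with the first part, this proves the theorem. ∎

## 4. Weakly nonlinear analysis and the amplitude equation

In this section and the next we make the following assumption.

**(H)** *$\Omega_\infty$ attains its minimum at a single point $m_0$, and $\Omega_\infty''(m_0)>0$.*

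Let $\Phi=(A,B)$ be the positive null vector of $H_\infty(m_0,\Omega_0)$ with $\int A^2+B^2=1$. Fix $\Omega_2\in\mathbb R$ and define
$$\tau=2\int AB=\frac{2m_0}{\Omega_0},\qquad \sigma=m_0\tau\Omega_2,\qquad D=\tfrac12\partial_m^2\Lambda_\infty=\tfrac12m_0\tau\,\Omega_\infty''(m_0).$$
The second expression for $\tau$ follows from $\partial_m\Lambda_\infty=0$. Define also
$$F=u_0(6A^2+2B^2),\qquad G=u_0(3A^2-B^2,\,2AB),\qquad \alpha_0=\int3A^4+2A^2B^2+3B^4,$$
$$\alpha=\langle F,(L^\infty_+)^{-1}F\rangle+2\langle G,H_\infty(2m_0,\Omega_0)^{-1}G\rangle-\alpha_0 .$$
The second inverse exists by (H), Eq. (5) and Eq. (6). These are the coefficients of Ref. [1], which reports $m_0\approx1.111$, $D\approx0.676$ and $\alpha\approx0.622$.

By Theorem 1, $\Omega_R$ has a nondegenerate minimum at some $m_R\to m_0$. Let $\ell_R$ be the integer nearest to $Rm_R$, and set
$$\delta=1/R,\qquad \Omega=\Omega_R(m_R)+\delta^2\Omega_2,\qquad T=\delta^2t .$$
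Measuring $\Omega$ from $\Omega_R(m_R)$ absorbs the curvature of the edge. Let $\Phi_k$ be the normalized positive ground state of $H_R((\ell_R+k)/R,\Omega)$, with eigenvalue $\lambda_k$. For an envelope $C(\theta)$, write $\Psi[C]=\Psi_{\ell_R}[C\Phi_0]$. Directly from the definitions,
$$\|\Psi[C]\|_E\le K(\|C\|+\delta\|C_\theta\|).\tag{7}$$

**Theorem 2.** *Assume (H). Let $R\to\infty$ along a sequence for which $Rm_R-\ell_R\to\nu$ and the damping $\gamma_R\ge0$ tends to $\gamma\in[0,\infty)$. Let $C$, continuous from $[0,T_0]$ to $H^1(S^1)$, solve*
$$(\gamma-i\tau)C_T=D(\partial_\theta-i\nu)^2C+\sigma C+\alpha|C|^2C .\tag{8}$$
*Let $w$ solve Eq. (1), and suppose that $\|z(0)-\delta\Psi[C(0)]\|_E=O(\delta^2)$ in the decomposition (4). Then*
$$\sup_{0\le t\le T_0/\delta^2}\bigl\|z(t)-\delta\Psi[C(\delta^2t)]\bigr\|_E=o(\delta),$$
*and $\beta(t)-\beta(0)=O(\delta^{1/2})$ on the same interval.*

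Every sequence with bounded damping has a subsequence of this kind. Any other fixed envelope period reduces to $2\pi$ by rescaling $C$, $T$ and $\Omega_2$. The simulations of Ref. [1] have $\delta=0.04$ and period $18.09$. They correspond to $R\approx72$ and $\delta^3R\approx0.005$, and so belong to the present regime.

*Proof.* We drop the subscript on $\gamma_R$. The perturbation satisfies
$$(\gamma-i)\bigl[\delta^2z_T+i\beta_t(U+z)\bigr]=-Hz-N(z,z)-|z|^2z,\tag{9}$$
where $N(z,\tilde z)=U[\tilde z\operatorname{Re}z+z\operatorname{Re}\tilde z+\operatorname{Re}(\bar z\tilde z)]$. The trilinear form $\langle N(\cdot,\cdot),\cdot\rangle$ is symmetric, and
$$E(w)-E(U)=\langle z,Hz\rangle+\tfrac23\langle N(z,z),z\rangle+\tfrac12\|z\|_4^4 .\tag{10}$$
Multiplying out gives
$$N(\Psi[C],\Psi[f])=F_R\operatorname{Re}(C\bar f)+\Psi_{2\ell_R}[CfG_R].\tag{11}$$
Here $F_R,G_R$ are built from $U,\Phi_0$ as $F,G$ are from $u_0,\Phi$. They converge to $F,G$ and decay exponentially, uniformly in $R$. The slowly varying term in Eq. (11) is real. It therefore does not couple to the long-wave phase, which Lemma 1 controls only up to a logarithm.

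*Step 1: the critical band.* Fix a small $\eta<m_0/10$, and put $e_k[a]=\Psi_{\ell_R+k}[a\Phi_k]$ for $a\in\mathbb C$. Decompose orthogonally in $L^2$:
$$z=\delta\sum_{|k|\le\eta R}e_k[a_k]+z_s .$$
Taylor expansion of $\Lambda_R$ about $(m_R,\Omega_R(m_R))$ gives
$$ck^2-K\le\delta^{-2}\lambda_k\le K(k^2+1),\qquad \delta^{-2}\lambda_k\to D(k-\nu)^2-\sigma\quad\text{for fixed }k .\tag{12}$$

We claim that $\langle z_s,Hz_s\rangle$ is comparable to $\|z_s\|_E^2$. Outside the band, (H) and the proof of Theorem 1 give $\Omega_R(m)\ge\Omega_0+c$, so Eq. (5) applies. Inside it, we combine the spectral gap with $H_R(m,\Omega)\ge H_R(m,0)-K$. The upper bound follows from Eq. (5) with $B$ replaced by $-B$.

Now define $C_R$, $\zeta$ and $M$ by
$$C_R=\sum_{|k|\le\eta R}a_ke^{ik\theta},\qquad z=\delta\Psi[C_R]+\delta^2\zeta,\qquad M=\|C_R\|_{H^1}+\|\zeta\|_E .$$
In the form norm, $\Phi_k-\Phi_0=O(\delta|k|)$. Hence $\|\zeta-\delta^{-2}z_s\|_E\le K\|C_R\|_{H^1}$, and
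$$cM^2-K\|C_R\|^2\le\delta^{-4}\langle z,Hz\rangle\le KM^2 .\tag{13}$$
Lemma 1 applies to $\zeta$, because $\Psi[C_R]$ has no radial part.

Let $\hat C_k$ be the Fourier coefficients of $C(0)$. By Eq. (7), $z(0)$ is within $O(\delta^2)$ of $\delta\sum_{|k|\le\eta R}e_k[\hat C_k]$ in the energy norm. By Eq. (6), $a_k(0)-\hat C_k$ is then $O(\delta)$ in $\ell^2$ over the band. Thus $M(0)=O(1)$ and $C_R(0)\to C(0)$ in $L^2$.

*Step 2: the energy bound.* Abbreviate $\Psi=\Psi[C_R]$. By Eq. (11), $N(\Psi,\Psi)$ has no harmonics in the critical band, so $\langle N(\Psi,\Psi),\Psi\rangle=0$. Equation (6), Lemma 1 and the decay of $\Phi_0$ bound the other cubic terms:
$$|\langle N(\Psi,\Psi),\zeta\rangle|\le K\|C_R\|_4^2\|\zeta\|_E\le K\|C_R\|^{3/2}M^{3/2},$$
$$\delta|\langle N(\Psi,\zeta),\zeta\rangle|\le K\delta\|C_R\|_\infty\|\omega^{-1}\zeta\|^2\le K\delta\log^2\!R\;M^3,$$
$$\delta^2|\langle N(\zeta,\zeta),\zeta\rangle|\le3\delta^2\|U\operatorname{Re}\zeta\|\,\|\zeta\|_4^2\le K\delta^{1/2}\log^2\!R\;M^3 .$$
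Also $\|z\|_4^4\le K\delta^4M^4$. Hence $E(w)-E(U)\le K\delta^4$ initially, and by Eq. (2) for all time. Equations (10) and (13) now give
$$cM^2\le K+K\|C_R\|^2+K\|C_R\|^{3/2}M^{3/2}+o(1)M^3 .\tag{14}$$

Let $K_1=1+\max_T\|C(T)\|$. Let $T_R$ be the first slow time at which $\|C_R\|=K_1$, or $T_0$ if there is none. On $[0,T_R]$, Eq. (14) prevents the continuous function $M$ from reaching a large fixed value. While $M$ is bounded, $|\int\chi Uw|\ge cR^2$, so $\beta$ remains defined. Thus $M\le K$ on $[0,T_R]$.

*Step 3: the global phase.* The rotation term integrates to zero against $\chi U$, so
$$(\gamma-i)e^{-i\beta}\frac{d}{dt}\int\chi Uw=-\int\chi U\bigl[L_-z+(2U\phi+|z|^2)(U+z)\bigr].$$
The first term is at most $\|U\nabla\chi\|\,\|z\|_E\le K\delta$ in modulus. On the support of $\chi$, $\Psi$ is exponentially small, so $2U\phi+|z|^2$ has $L^2$ norm $O(\delta^2)$ there. Since $U\le K\sqrt R$ there and $\|U+z\|\le KR$, the second term is $O(R^{3/2}\delta^2)$. Dividing by $cR^2$ gives
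$$|\beta_t|\le K\delta^{5/2}.\tag{15}$$

*Step 4: compactness.* Fix $k$ and $a\in\mathbb C$, and put $f=ae^{ik\theta}$. Pair Eq. (9) with $\frac12\delta^{-3}e_k[a]$, which is orthogonal to all multiples of $U$ and to $N(\Psi,\Psi)$. This gives
$$\frac{d}{dT}\Bigl\{\operatorname{Re}[(\gamma-i\tau)a_k\bar a]+o(1)\Bigr\}=-\frac{\lambda_k}{\delta^2}\operatorname{Re}(a_k\bar a)-\langle\zeta,N(\Psi,\Psi[f])\rangle-\alpha_0\langle|C_R|^2C_R,f\rangle+o(1),\tag{16}$$
uniformly on $[0,T_R]$. Indeed, the $\beta_t$ term is $O(\delta^{1/2})$ by Eq. (15). Replacing $e_k[a]$ by $\Psi[f]$ in the nonlinear terms costs $O(\delta\log R)$. The omitted terms containing $\zeta$ are bounded by
$$K\delta(1+\|\omega^{-1}\zeta\|^2)+K\delta^3\|\omega^{-1}\zeta\|\,\|\zeta\|_4^2=o(1).\tag{17}$$

The right-hand side of Eq. (16) is bounded. So each $a_k$ is within $o(1)$ of a uniformly Lipschitz function, while $C_R$ is bounded in $H^1$. Extend $C_R$ as a constant in time beyond $T_R$. Along a subsequence, $T_R\to T_*$ and $C_R\to C_*$ uniformly in $(\theta,T)$.

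*Step 5: the slaved harmonics.* Write the part of $\zeta$ with harmonics within $2\eta R$ of $2\ell_R$ as $\Psi_{2\ell_R}[S_R]$. By Lemma 1 and Eq. (6), $\operatorname{Re}\zeta$ and $S_R$ are bounded in $L^2$. Along a further subsequence they converge weakly, locally in $x$, to square-integrable functions $p$ and $S$ on $\mathbb R\times S^1\times(0,T_*)$.

Let $g$ be a trigonometric polynomial in $\theta$ whose coefficients are smooth and compactly supported in $(x,T)$. Test Eq. (9) with $\delta^{-2}g$ for real $g$, and with $\delta^{-2}\Psi_{2\ell_R}[g]$ for a complex pair $g$. The following terms drop out.

- The time derivative vanishes in the limit after integration by parts, since $z\to0$ locally.
- The $\beta_t$ term is $O(\delta^{1/2})$.
- $H\Psi$ is orthogonal to both test functions.
- The nonlinear terms other than $N(\Psi,\Psi)$ are bounded as in Eq. (17).
- In the first test, $\operatorname{Im}\zeta$ enters the linear term only through $\delta\Omega\langle\operatorname{Im}\zeta,g_\theta\rangle=O(\delta\log R)$.

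By Eq. (11), what remains is
$$L^\infty_+p=-F|C_*|^2,\qquad H_\infty(2m_0,\Omega_0)S=-GC_*^2 .$$
Both operators are positive definite and essentially self-adjoint on test functions, so these equations determine $p$ and $S$. Using Eq. (11) again, we have weakly in $T$
$$\langle\zeta,N(\Psi,\Psi[f])\rangle\rightharpoonup\langle p,F\operatorname{Re}(C_*\bar f)\rangle+2\langle S,C_*fG\rangle=-(\alpha+\alpha_0)\langle|C_*|^2C_*,f\rangle .$$
With Eq. (12), the limit of Eq. (16) is the $k$th Fourier component of Eq. (8).

*Step 6: conclusion.* Bounded solutions of Eq. (8) are unique, by Duhamel's formula and Gronwall's inequality in $L^2$. Hence $C_*=C$ on $[0,T_*]$. In particular $\|C_R(T_R)\|\to\|C(T_*)\|<K_1$, so $T_R=T_0$ for large $R$. The limit does not depend on the subsequence. The two claims now follow from Eqs. (7) and (15) and the bound on $M$. ∎

The expansion in Ref. [1] also contains a slow radial variable $X$. Its coefficients $D_{XX}$ and $D_{XY}$ were found there to be numerically tiny, and it was left open whether they vanish. They do. With $\mathcal L=-H_\infty(m_0,\Omega_0)$, they are
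$$D_{XX}=-\int\Phi\cdot(2Z'+\Phi),\qquad D_{XY}=\int2\Phi\cdot P'-Z\cdot\mathcal LP,$$
where $\mathcal LZ=-2\Phi'$ and $\mathcal LP=(2m_0A-\Omega_0B,\,2m_0B-\Omega_0A)$. Since $\mathcal L(x\Phi)=2\Phi'$, we have $Z=-(x-x_0)\Phi$ for a constant $x_0$. Using this and the symmetry of $\mathcal L$,
$$D_{XX}=\int\bigl((x-x_0)|\Phi|^2\bigr)'=0,\qquad D_{XY}=2\int(\Phi\cdot P)'=0 .$$

## 5. Modulational instability

In this section we take $\alpha>0$, as computed in Ref. [1]. For comparison with that work, first set $\nu=0$. Perturb a uniform solution of Eq. (8) as $C=C_0(T)(1+h(T)\cos q\theta)$, with $q\neq0$. To first order,
$$(\gamma-i\tau)h'=-Dq^2h+2\alpha|C_0|^2\operatorname{Re}h .$$
As a real system, this has
$$\det=\frac{Dq^2(Dq^2-2\alpha|C_0|^2)}{\gamma^2+\tau^2},\qquad \operatorname{tr}=\frac{2\gamma(\alpha|C_0|^2-Dq^2)}{\gamma^2+\tau^2}.$$
For every $\gamma\ge0$, the matrix therefore has an eigenvalue with positive real part exactly when
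$$0<Dq^2<2\alpha|C_0|^2 .\tag{18}$$
For $\gamma=0$ the matrix is constant, and Eq. (18) is the classical Benjamin–Feir band.

The band $(1-\alpha)|C_0|^2<Dq^2<(1+\alpha)|C_0|^2$ in the arXiv version of Ref. [1] comes from a factor $\alpha$ lost in the linearization. For the parameters used there and $|C_0|=1$, Eq. (18) contains the first three modes and excludes the fourth. The third grows fastest, and it is the one seen in those simulations. The lowest mode becomes unstable at $|C_0|\approx0.256$ instead of $0.224$.

The growth does not saturate on the weakly nonlinear scale. This follows from a standard blow-up argument (compare Ref. [16]). Let $\gamma>0$ and let $\nu$ be arbitrary. The functional
$$\mathcal E=\int D|(\partial_\theta-i\nu)C|^2-\sigma|C|^2-\tfrac\alpha2|C|^4$$
does not increase along Eq. (8). If $\mathcal E\le0$ initially and $C(0)\ne0$, then $I=\|C\|^2$ satisfies
$$I'=\frac{2\gamma}{\gamma^2+\tau^2}\Bigl(\frac\alpha2\|C\|_4^4-\mathcal E\Bigr)\ge\frac{\gamma\alpha}{\gamma^2+\tau^2}I^2 .$$
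Since $I$ and $\mathcal E$ control the $H^1$ norm, $I$ diverges no later than $T_b=(\gamma^2+\tau^2)/(\gamma\alpha I(0))$. By Theorem 2, for large $R$ the perturbation in Eq. (1) exceeds any prescribed multiple of $\delta$ before $t=T_bR^2$.

## 6. The fully nonlinear stage

We now drop (H) and ask where the flow ends. Rotation expands the cloud to the radius $R_\Omega=R/\sqrt b$, where $b=1-\Omega^2/(4R)\in[\frac34,1]$. Let $n(r)$ be the winding number of $w$ on the circle of radius $r$, that is, the net number of vortices inside it. Feynman's rule of rigid rotation corresponds to $n(r)=\Omega r^2/(2R)$.

**Theorem 3.** *There are absolute constants $d_0$ and $K$ such that the following hold for $R\ge2d_0$ and $0\le\Omega\le\sqrt R$.*

*(a) If $\gamma>0$, every solution of Eq. (1) converges in $\Sigma$ to a steady state. For a residual set of initial data, the limit is stable.*

*(b) Every stable steady state has isolated zeros. For each depth $d\in[d_0,R/2]$, with $r_d=R_\Omega-d$,*
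$$\frac{\sqrt d}{2}\int_{|r-r_d|<1/\sqrt d}\Bigl|n(r)-\frac{\Omega r_d^2}{2R}\Bigr|\,dr\le KR\sqrt d .\tag{19}$$

Taking $d=d_0$, we find a circle at bounded depth inside the cloud on which
$$n=\frac{\Omega R_\Omega^2}{2R}+O(R).\tag{20}$$
So once $\Omega$ exceeds an absolute constant, generic perturbations of $U$, however small, end with at least $\Omega R/4$ vortices in the cloud. For large $\Omega$ we may also take $d=\eta^2\Omega^2$ with $\eta$ small. This shows that all but a fraction $O(\eta)$ of the net charge lies at depth at least $\eta^2\Omega^2-1$, well inside the edge layer.

The order of the error in Eq. (20) cannot be improved. By Theorem 1, $U$ is stable at $\Omega=2$, and it has $n=0$.

*Proof of (a).* For $\gamma>0$, Eq. (1) is semilinear parabolic, $\mathcal A$ has compact resolvent, and $E$ is coercive on $\Sigma$. The equation thus generates a smooth semiflow $\mathcal S_t$ with precompact orbits [15]. The energy is a polynomial with Fredholm Hessian, so it satisfies the Łojasiewicz–Simon inequality near every steady state [17]. The $L^2$ norm of its gradient is a constant multiple of $\|w_t\|$. With Eq. (2), Simon's argument gives convergence of every orbit.

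Let $w_*$ be a steady state that is not stable, and write $Q_{w_*}(z)=\langle z,H_*z\rangle$. The spectrum of $H_*$ is discrete, so along the linearized flow
$$\frac{d}{dt}Q_{w_*}(z)=-\frac{2\gamma}{1+\gamma^2}\|H_*z\|^2\le c_*Q_{w_*}(z)$$
for some $c_*>0$. Data with $Q_{w_*}<0$ therefore grow exponentially. Hence the compact operator $D\mathcal S_1(w_*)$ has an eigenvalue outside the closed unit disc.

By the center-stable manifold theorem [18, Sec. 5], all points whose iterates stay in a small neighborhood of $w_*$ lie on a closed $C^1$ manifold of positive codimension. Countably many such neighborhoods cover the steady states that are not stable; call the manifolds $\mathcal M_j$. The exceptional initial data then lie in $\bigcup_{j,k\in\mathbb N}\mathcal S_k^{-1}(\mathcal M_j)$.

Backward uniqueness for the adjoint linearized equation [19] shows that $D\mathcal S_k$ has dense range everywhere. So $\mathcal S_k$ cannot map an open set into $\mathcal M_j$. Each closed set $\mathcal S_k^{-1}(\mathcal M_j)$ is therefore nowhere dense. ∎

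*Proof of (b).* Put $\mathbf a=\Omega\mathbf x^\perp/(2R)$, $\nabla_{\mathbf a}=\nabla-i\mathbf a$ and $s=R-br^2/R$. A steady state is bounded and real analytic, and it solves
$$\nabla_{\mathbf a}^2w=(|w|^2-s)w .\tag{21}$$
For $r\le R_\Omega$, $s$ lies between $\sqrt b\,(R_\Omega-r)$ and $2(R_\Omega-r)$.

*Step 1: an upper bound.* Equation (21) gives $\frac12\Delta|w|^2\ge(|w|^2-s)|w|^2$. Since $|\nabla s|^2\le4(1+|s|)$ and $|\Delta s|\le4$, we have $\Delta\sqrt{1+s^2}\le10$. If the maximum of $|w|^2-\sqrt{1+s^2}$ exceeded $2$, then $6\le\frac12\Delta|w|^2\le5$ at the maximum point. Hence $|w|^2\le|s|+3$.

*Step 2: stability excludes voids.* Averaging $Q_w(z)$ and $Q_w(iz)$ gives
$$\int|\nabla_{\mathbf a}z|^2+(2|w|^2-s)|z|^2\ge0 .$$
Let $|\mathbf p|=r_d$. Take $z=e^{i\mathbf a(\mathbf p)\cdot\mathbf x}\varphi$, where $\varphi$ is the first Dirichlet eigenfunction of the disc of radius $5/\sqrt d$ about $\mathbf p$. Its eigenvalue is less than $0.24\,d$. For large $d_0$, we therefore have $\|\nabla_{\mathbf a}z\|^2\le\frac d4\|z\|^2$, while $s\ge d/2$ on the disc. Thus every such disc contains a point where $|w|^2\ge d/8$. In particular $w\not\equiv0$.

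*Step 3: the zeros are isolated.* A similar fact for Ginzburg–Landau minimizers is proved in Ref. [20]. The zero set is a real analytic set of dimension at most one. An even number of half-branches meet at each of its points [21]. If it is not discrete, it therefore contains a closed curve or a properly embedded line, and $\{w\ne0\}$ is disconnected.

Let $O$ be one component, and put $z=iw\mathbf 1_O\in\Sigma$. Testing Eq. (21) with $w\mathbf 1_O$ shows that $Q_w(z)=0$. Since $Q_w\ge0$, $z$ solves the linearized equation and is analytic. But $z$ is nonzero on $O$ and vanishes on another component, which is impossible.

*Step 4: local analytic bounds.* Let $n_*=\Omega r_d^2/(2R)$. For $|\xi|\le10$ and $y\in\mathbb R$, define
$$v(\xi,y)=d^{-1/2}e^{-in_*\theta}w(r,\theta),\qquad r=r_d+\frac{\xi}{\sqrt d},\qquad \theta=\frac{y}{r_d\sqrt d}.$$
Then $|v|\le2$ by Step 1, and
$$v_{\xi\xi}+\frac{v_\xi}{r\sqrt d}+\frac{r_d^2}{r^2}\Bigl(\partial_y-i\,\frac{\Omega(r^2-r_d^2)}{2Rr_d\sqrt d}\Bigr)^2v=\Bigl(|v|^2-\frac sd\Bigr)v .$$
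This system is uniformly elliptic. Its coefficients are holomorphic and uniformly bounded for complex $|\xi|\le10$. By interior analytic regularity [22], $\operatorname{Re}v$ and $\operatorname{Im}v$ extend holomorphically to a fixed complex neighborhood of the strip $|\xi|\le8$. They are bounded there by $K_0/4$, for an absolute constant $K_0$.

We use the following consequence of the Poisson–Jensen formula and Harnack's inequality. Let $f$ be holomorphic on a fixed neighborhood of $[-7,7]$, with $|f|\le K_0/2$, and let $t_0\in[-7,7]$. Then
$$\#\{t\in[-7,7]:f(t)=0\}+\int_{-7}^7\log\frac{K_0}{|f(t)|}\,dt\le K\log\frac{K_0}{|f(t_0)|}.\tag{22}$$

*Step 5: the winding number.* Divide $0\le y\le2\pi r_d\sqrt d$ into at most $KR\sqrt d$ intervals $J_j$ of length at most one. By Step 2, there is a point $(\xi_j,y_j)$ at which $|v|\ge1/3$, with $|\xi_j|\le5$ and with $y_j$ within distance $6$ of the midpoint of $J_j$.

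Fix $\xi\in[-1,1]$ such that $v(\xi,\cdot)$ has no zero. By Step 3 this excludes finitely many $\xi$. We bound the change of argument by Backlund's classical device. Choose a unit complex number $e$ with $e\,v(\xi,y_j)>0$. The change of $\arg v$ along $J_j$ is at most $\pi$ times one plus the number of zeros of $\operatorname{Re}(e\,v(\xi,\cdot))$ in $J_j$. By Eq. (22),
$$|\Delta_{J_j}\arg v(\xi,\cdot)|\le K\log\frac{K_0}{|v(\xi,y_j)|}.$$
Now apply Eq. (22) to $v(\cdot,y_j)$ with $t_0=\xi_j$. It shows that the right-hand side has integral at most $K$ over $|\xi|\le1$. The changes of argument add up to $2\pi(n(r)-n_*)$, so summing over $j$ gives Eq. (19). ∎

## 7. Discussion

We have described both ends of the nucleation process for the trapped DGPE. Near threshold, the dynamics reduce to Eq. (8) on the boundary circle. The curvature of the edge survives only in the shifted threshold and wavenumber and in the twist $\nu$. The reduction is exactly one-dimensional, and it includes the undamped equation. At long times, generic solutions reach stable states, and stability alone forces the vortex count (20).

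Several questions remain open. Hypothesis (H) and the sign of $\alpha$ concern a single ordinary differential system on the line, but both still rest on numerical computation. Theorem 2 gives no rate of convergence and does not cover envelope periods that grow with $R$.

The constant in Eq. (20) is not explicit. Theorem 3 therefore guarantees vortices only above a fixed multiple of $\Omega_0$, and it does not predict the few vortices selected just above threshold. For fixed $\Omega>\Omega_0$, the Landau criterion suggests that every stable state holds at least $\frac12(\Omega-\Omega_0)R-o(R)$ vortices. A proof would probably require a classification of the stable solutions of the edge equation.
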